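\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Fr}{\mathsf{F}^{\mathsf{r}}}
\newcommand{\Len}{\mathbf{Len}}
\newcommand{\LI}{\mathbf{LI}}
\newcommand{\ST}{\mathbf{ST}}
\newcommand{\SF}{\mathbf{SF}}
\newcommand{\pop}{{\downarrow}}
\newcommand{\reach}{\rightsquigarrow}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of the Sliding Window Trichotomy\\ for Regular Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
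\maketitle

\begin{abstract}
Deciding whether a sliding window of size $n$ belongs to a fixed regular
language takes constant, logarithmic or linear space. Ganardi, Hucke, Lohrey,
Mamouras and Starikovskaya describe the languages in each class, for windows of
fixed and of variable size. We give a short, self-contained proof of their full
theorem. It lets an automaton read the window backwards in blocks of a fixed
length, which removes the need to analyze periods. Each characterization then
takes one paragraph, and both lower bounds for fixed-size windows follow from
one identity. The same tools give short proofs of the four-way classification
for randomized algorithms, and of the existence of small-space sliding window
testers.
\end{abstract}

\section{Introduction}

\subsection{The sliding window model}

A sliding window algorithm reads a stream of symbols and answers queries about
its most recent part, the \emph{window}. In the \emph{fixed-size} model the
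window consists of the last $n$ symbols. In the \emph{variable-size} model,
separate operations append a symbol and discard the oldest one. The query that
concerns us is whether the window belongs to a fixed regular language $L$.

\begin{example}\label{ex:three}
Three languages over $\Sigma=\{a,b\}$, taken from \cite{GHLMS25}, show what can
happen for a fixed window size. For $\Sigma^*a$ one remembers the last symbol.
For $\Sigma^*a\Sigma^*$ one remembers the age of the last $a$, in $O(\log n)$
bits. For $a\Sigma^*$ the next $n$ answers spell out the current window, so $n$
bits are necessary.
\end{example}

\subsection{Results}

Let $\F_L(n)$ and $\V_L(n)$ be the optimal deterministic space for $L$ in the
fixed-size and the variable-size model. We use four classes of languages over a
fixed alphabet $\Sigma$:
\begin{itemize}
\item $\Len$, the regular languages in which membership depends only on length;
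\item $\ST$, the Boolean combinations of languages $\Sigma^*s$ with
  $s\in\Sigma^*$;
\item $\LI$, the left ideals $\Sigma^*R$ with $R$ regular;
\item $\SF$, the regular languages that are suffix-free, i.e., in which no word
  is a proper suffix of another.
\end{itemize}
Angle brackets denote Boolean closure. A suffix-free language $R$ equals
$\Sigma^*R\setminus\Sigma^*\Sigma R$, so
$\langle\ST,\Len\rangle\subseteq\langle\ST,\SF,\Len\rangle
\subseteq\langle\LI,\Len\rangle$.
We write $\Omega^\infty$ for a lower bound that holds for infinitely many $n$,
and $\Theta^\infty$ for $O$ together with $\Omega^\infty$. As in
\cite{GHLMS25}, $\Theta(1)$ means bounded.

Our purpose is a simple proof of the following theorem.

\begin{theorem}[\cite{GHLMS25}]\label{thm:main}
For every regular language $L\subseteq\Sigma^*$,
\begin{alignat*}{2}
\F_L(n)&=\Theta(1) &&\iff L\in\langle\ST,\Len\rangle,\\
\F_L(n)&=\Theta^\infty(\log n) &&\iff
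  L\in\langle\LI,\Len\rangle\setminus\langle\ST,\Len\rangle,\\
\F_L(n)&=\Theta^\infty(n) &&\iff L\notin\langle\LI,\Len\rangle,\\[4pt]
\V_L(n)&=\Theta(1) &&\iff L\in\{\emptyset,\Sigma^*\},\\
\V_L(n)&=\Theta(\log n) &&\iff
  L\in\langle\LI,\Len\rangle\setminus\{\emptyset,\Sigma^*\},\\
\V_L(n)&=\Theta(n) &&\iff L\notin\langle\LI,\Len\rangle.
\end{alignat*}
\end{theorem}

The proof assumes only the standard closure properties of regular languages.
We take an automaton with state set $Q$ that reads $L$ from right to left, and
observe it only every $|Q|!$ steps. Seen in this way, \emph{every state on a
cycle has a self-loop}. If acceptance cannot change after such a state, then
$L\in\langle\ST,\Len\rangle$. If acceptance cannot change along a cycle, then
$L\in\langle\LI,\Len\rangle$. In the remaining cases, the self-loop lets us
slide the window by any number of blocks without disturbing the automaton, and
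so read earlier input out of the memory of any algorithm.

The other two theorems announced in the introduction of \cite{GHLMS25} follow
with little extra work. Let $\Fr_L(n)$ be the optimal space of a randomized
algorithm with two-sided error in the fixed-size model.

\begin{theorem}[\cite{GHLMS25}]\label{thm:rand}
For every regular language $L\subseteq\Sigma^*$,
\begin{alignat*}{2}
\Fr_L(n)&=\Theta(1) &&\iff L\in\langle\ST,\Len\rangle,\\
\Fr_L(n)&=\Theta^\infty(\log\log n) &&\iff
  L\in\langle\ST,\SF,\Len\rangle\setminus\langle\ST,\Len\rangle,\\
\Fr_L(n)&=\Theta^\infty(\log n) &&\iff
  L\in\langle\LI,\Len\rangle\setminus\langle\ST,\SF,\Len\rangle,\\
\Fr_L(n)&=\Theta^\infty(n) &&\iff L\notin\langle\LI,\Len\rangle.
\end{alignat*}
\end{theorem}

A \emph{tester with Hamming gap $\gamma$} only has to accept the windows in $L$
and reject those at Hamming distance more than $\gamma$ from $L$.

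\begin{theorem}[\cite{GHLMS25}]\label{thm:test}
Every regular language has
\textup{(i)} a deterministic tester with constant Hamming gap and space
$O(\log n)$, and
\textup{(ii)} for each $\epsilon>0$, a randomized tester with two-sided error,
Hamming gap $\epsilon n$ and space $O(1/\epsilon)$.
\end{theorem}

\subsection{Related work}

\subsubsection{Earlier proofs}

Ganardi, Hucke and Lohrey \cite{GHL16} first proved the trichotomy, using the
left Cayley graph of the syntactic monoid. The descriptions by
$\langle\ST,\Len\rangle$ and $\langle\LI,\Len\rangle$ were added in
\cite{GHKLM18}. That paper also derives the variable-size trichotomy, without
these descriptions, from the growth dichotomy for regular languages.
Theorems~\ref{thm:rand} and~\ref{thm:test} originate in \cite{GHL18} and
\cite{GHLS19}. See also Ganardi's thesis \cite{Gan19}.

The closest earlier work is the journal article \cite{GHLMS25}. Its proof of
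Theorem~\ref{thm:main} obtains logarithmic space from a data structure of path
summaries. To reach $\langle\LI,\Len\rangle$, it applies a lemma of Alon et
al.\ \cite{AKNS00} on periods of digraphs, rebuilds the automaton so that its
nontransient components share one period, and decomposes the language along
paths through the components. To reach $\langle\ST,\Len\rangle$, it uses a
distance between states studied by Gawrychowski and Je\.z \cite{GJ09}. The
proof below needs none of these steps.

\subsubsection{Ideas taken from earlier work}

From \cite{GHLMS25} we take right-to-left automata, the elementary
Lemma~\ref{lem:basic} with its proof, and the general shape of the hard inputs.
Its section on randomized algorithms is also the source of the counters
$\ell_w$, of counting modulo a random prime, and of the modulus $|Q|!$.
Theorem~\ref{thm:rtech}(2) below condenses its argument on synchronized pairs,
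and our random restarts play the role of its Bernoulli counter.

Jahn, Kufleitner and Lauser \cite{JKL12} showed that a deterministic automaton
recognizes a Boolean combination of right ideals exactly when no strongly
connected component mixes final and nonfinal states. Our proof of
Theorem~\ref{thm:tech}(2) applies their argument, by the set of visited states,
to blocks. Grouping letters into blocks is itself a familiar device in
algebraic automata theory \cite{Str94}. Our traces are a coarse form of the
sequences of Myhill--Nerode classes in \cite{GHKLM18}.

What is new here is to work with blocks from the outset. The characterizations
and the fixed-size lower bounds then all rest on one pattern, which we call a
switch.

\subsection{Outline}

Section~\ref{sec:prelim} defines the models and Section~\ref{sec:det} proves
Theorem~\ref{thm:main}. That proof does not depend on
Sections~\ref{sec:rand} and~\ref{sec:test}, which prove
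Theorems~\ref{thm:rand} and~\ref{thm:test}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Automata and streaming algorithms}

Logarithms have base two. A \emph{right-deterministic finite automaton} (rDFA)
$\B$ has a finite state set $Q$, an initial state $q_0$, a map
$f\colon Q\to\{0,1\}$ marking the final states, and a left action of $\Sigma^*$
on $Q$, so that $(uv)\cdot q=u\cdot(v\cdot q)$. It accepts $w$ if
$f(w\cdot q_0)=1$. Since regular languages are closed under reversal, each has
an rDFA. We always assume that all states are reachable from $q_0$.

A \emph{streaming algorithm} is an ordinary deterministic automaton, reading
from left to right, which may have infinitely many states. We call these
\emph{memory states}. If exactly one of $xz$ and $x'z$ is accepted, then $x$
and $x'$ lead to different memory states.

\subsection{The two sliding window models}

Fix a padding symbol $\Box\in\Sigma$, and let $\last_n(x)$ be the suffix of
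length $n$ of $\Box^nx$. An \emph{algorithm for $L$ and window size $n$} is a
streaming algorithm that accepts $x$ if and only if $\last_n(x)\in L$. The
logarithm of the least number of memory states of such an algorithm is
$\F_L(n)$.

In the variable-size model, streams are words over $\Sigma\cup\{\pop\}$. The
window starts empty, a symbol of $\Sigma$ is appended to it on the right, and
$\pop$ deletes its first symbol if it has one. An algorithm for $L$ accepts
exactly the streams whose final window is in $L$. Count the memory states that
it reaches on streams during which the window size never exceeds $n$. The
logarithm of the least possible count is $\V_L(n)$. (The minimal automaton
attains this count for all $n$ at once.) The function $\V_L$ is nondecreasing.

\begin{lemma}\label{lem:basic}
Let $L\subseteq\Sigma^*$.
\begin{enumerate}
\item[(i)] $\F_L(n)\le\V_L(n)=O(n)$.
\item[(ii)] If $L$ is a Boolean combination of $L_1,\dots,L_k$, then
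  $\F_L\le\sum_i\F_{L_i}$ and $\V_L\le\sum_i\V_{L_i}$.
\item[(iii)] If $L\in\{\emptyset,\Sigma^*\}$ then $\V_L(n)=0$. Otherwise
  $\V_L(n)\ge\log(n+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Storing the window takes $O(n)$ bits. To simulate window size $n\ge1$, feed
a variable-size algorithm with $\Box^n$, and then with $\pop a$ for each input
symbol $a$. Also $\F_L(0)=0$.

(ii) Run the $k$ algorithms in parallel.

(iii) In the first case one memory state suffices. In the second, let $y$ be a
shortest word such that exactly one of $y$ and the empty word is in $L$. For
$0\le i<j\le n$, the stream $\Box^jy\pop^j$ leaves the window $y$, whereas
$\Box^iy\pop^j$ leaves a proper suffix of $y$. Exactly one of these windows is
in $L$. So $\Box^0,\dots,\Box^n$ lead to different memory states.
\end{proof}

\section{Deterministic sliding window algorithms}\label{sec:det}

\subsection{Blocks and switches}

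Fix a regular language $L$ and an rDFA $\B$ for it. Put $d=|Q|!$ and
$\Gamma=\Sigma^d$, and call the words in $\Gamma$ \emph{blocks}. Write
$p\reach q$ if $q=t\cdot p$ for some $t\in\Gamma^*$.

A state $p$ is \emph{recurrent} if $u\cdot p=p$ for some nonempty word $u$. A
shortest such $u$ has length at most $|Q|$, and this length divides $d$. Taking
a power of $u$, we obtain for every recurrent state $p$ a single block $y_p$
with
\[
  y_p\cdot p=p .
\]

\begin{definition}
A \emph{switch} is a pair $(p,q)$ of states such that $p$ is recurrent,
$p\reach q$ and $f(p)\ne f(q)$. It is \emph{reversible} if also $q\reach p$.
\end{definition}

The minimal rDFAs for the languages of Example~\ref{ex:three} have,
respectively, no switch, only an irreversible switch, and a reversible switch.
The two-state rDFA for the words of even length has no switch, since every
block fixes both states.

\subsection{Space trichotomy}

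Theorem~\ref{thm:main} follows from the next two statements.

\begin{proposition}\label{prop:upper}
If $L\in\langle\ST,\Len\rangle$ then $\F_L(n)=O(1)$. If
$L\in\langle\LI,\Len\rangle$ then $\V_L(n)=O(\log n)$.
\end{proposition}

\begin{theorem}\label{thm:tech}
Let $\B$ be an rDFA for $L$.
\begin{enumerate}
\item[(1)] If $\B$ has no switch, then $L\in\langle\ST,\Len\rangle$.
\item[(2)] If $\B$ has no reversible switch, then
  $L\in\langle\LI,\Len\rangle$.
\item[(3)] If $\B$ has a switch, then $\F_L(n)=\Omega^\infty(\log n)$.
\item[(4)] If $\B$ has a reversible switch, then $\F_L(n)=\Omega^\infty(n)$ and
  $\V_L(n)=\Omega(n)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (1) and (3), $L\notin\langle\ST,\Len\rangle$ implies
$\F_L(n)=\Omega^\infty(\log n)$. By (2) and (4),
$L\notin\langle\LI,\Len\rangle$ implies $\F_L(n)=\Omega^\infty(n)$ and
$\V_L(n)=\Omega(n)$. Together with Proposition~\ref{prop:upper} and
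Lemma~\ref{lem:basic}, this gives all six implications from right to left. In
each model the three conditions on the right are exhaustive and the three on
the left are mutually exclusive, so the converses hold too.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper}}

By Lemma~\ref{lem:basic}(ii) it suffices to treat the generators of the two
classes. A length language needs one memory state in the fixed-size model, and
only the window size in the variable-size model. For $\Sigma^*s$ and a fixed
window size, store the last $|s|$ symbols.

For a left ideal $\Sigma^*R$, take an rDFA for $R$. Let $\ell_w(q)$ be the
length of a shortest suffix $s$ of $w$ such that $s\cdot q$ is final, or
$\infty$ if there is none. Then $w\in\Sigma^*R$ if and only if
$\ell_w(q_0)<\infty$. The algorithm stores $|w|$ and $\ell_w$ for the current
window $w$, which takes $O(\log n)$ bits. When a symbol $a$ arrives, it uses
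\begin{equation}\label{eq:counter}
\ell_{wa}(q)=
\begin{cases}
0&\text{if $q$ is final},\\
1+\ell_w(a\cdot q)&\text{otherwise}.
\end{cases}
\end{equation}
When the first symbol of a nonempty window $w$ is deleted, it replaces each
value $\ell_w(q)=|w|$ by $\infty$ and decrements the size. \qed

\subsection{Characterizations of constant and logarithmic space}
\label{sec:char}

Every word factorizes uniquely as $w=x_m\cdots x_1z$, with blocks $x_i$ and
$|z|<d$. Its \emph{block run} is the sequence of states
$p_i=(x_i\cdots x_1z)\cdot q_0$ for $0\le i\le m$. Thus $p_m=w\cdot q_0$, and
$p_i\reach p_j$ whenever $i\le j$.

Let $\Lambda_r\in\Len$ be the set of words whose length is $r$ modulo $d$. For
every word $s$ and every regular language $R$,
\begin{align}
\Gamma^*s&=\Lambda_{|s|}\cap\Sigma^*s\ \in\langle\ST,\Len\rangle,
  \label{eq:st}\\
\Gamma^*R&=\bigcup_{0\le r<d}\bigl(\Lambda_r\cap\Sigma^*(R\cap\Lambda_r)\bigr)
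  \ \in\langle\LI,\Len\rangle. \label{eq:li}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:tech}(1)]
Partition $\Sigma^*$ into finitely many parts: the singletons
$\{w\}=\Sigma^{|w|}\cap\Sigma^*w$ with $|w|<|Q|d$, and the sets $\Gamma^*s$
with $|Q|d\le|s|<(|Q|+1)d$. By \eqref{eq:st}, all parts lie in
$\langle\ST,\Len\rangle$. The block run of such a word $s$ has $|Q|+1$ entries,
so some state $p_s$ occurs twice in it. This state is recurrent, and
$p_s\reach w\cdot q_0$ for every $w\in\Gamma^*s$. As there is no switch,
$f(w\cdot q_0)=f(p_s)$ for all these $w$. Hence $L$ is a union of parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech}(2)]
Suppose that the block runs of $w$ and $w'$ visit the same set of states, and
let $p$ and $p'$ be their last states. Each of $p,p'$ occurs in both runs, so
$p\reach p'\reach p$. If $f(p)\ne f(p')$, then $p\ne p'$, so $p$ is recurrent
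and $(p,p')$ is a reversible switch. Hence $f(p)=f(p')$. The set of visited
states therefore determines membership in $L$. The block run of $w$ visits $q$
if and only if $w\in\Gamma^*L_q$, where $L_q=\{s: s\cdot q_0=q\}$. So $L$ is a
Boolean combination of the languages $\Gamma^*L_q$ for $q\in Q$, and
\eqref{eq:li} applies.
\end{proof}

\subsection{Lower bounds}\label{sec:lower}

Let $(p,q)$ be a switch. Choose $z\in\Sigma^*$ and $t\in\Gamma^k$ with
$z\cdot q_0=p$ and $t\cdot p=q$; note that $k\ge1$. The \emph{trace} $\tr(x)$
of a word $x=x_m\cdots x_1\in\Gamma^m$ is the bit string whose bit number $i$,
for $0\le i\le m$, is
\[
  \tr(x)_i=f\bigl((x_i\cdots x_1)\cdot p\bigr).
\]

\begin{lemma}\label{lem:read}
Let $n=md+|z|$, $x\in\Gamma^m$ and $0\le i\le m$. Then
$\last_n(x\,y_p^{m-i}z)\in L$ if and only if $\tr(x)_i=1$. In particular,
$2^{\F_L(n)}$ is at least the number of different traces of words in
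$\Gamma^m$.
\end{lemma}

\begin{proof}
We have $\last_n(x\,y_p^{m-i}z)=x_i\cdots x_1\,y_p^{m-i}z$, and this word takes
$q_0$ to $(x_i\cdots x_1)\cdot p$. The continuation $y_p^{m-i}z$ does not
depend on $x$, so words with different traces lead to different memory states.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech}(3)]
Since $f(q)\neq f(p)$, there is a first bit of $\tr(t)$ that differs from
$f(p)$, say bit number $c$. For $m\ge k$ and $0\le j\le m-k$, the trace of
$y_p^{m-k-j}\,t\,y_p^{j}\in\Gamma^m$ first differs from $f(p)$ at bit number
$c+j$. These traces are therefore distinct, and
$\F_L(md+|z|)\ge\log(m-k+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech}(4)]
Let the switch be reversible, and choose $t'\in\Gamma^*$ with $t'\cdot q=p$.
Put $u=t't\in\Gamma^h$ and $v=y_p^h\in\Gamma^h$. Both words fix $p$. Hence for
$x=w_r\cdots w_1$ with all $w_j\in\{u,v\}$,
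\begin{equation}\label{eq:index}
\tr(x)_{(j-1)h+k}=
\begin{cases}
f(q)&\text{if }w_j=u,\\
f(p)&\text{if }w_j=v.
\end{cases}
\end{equation}
So there are at least $2^r$ traces of words in $\Gamma^{rh}$, and
$\F_L(rhd+|z|)\ge r$ for all $r$. Since $\V_L\ge\F_L$ and $\V_L$ is
nondecreasing, $\V_L(n)\ge\lfloor(n-|z|)/(hd)\rfloor$ for all $n\ge|z|$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Randomized sliding window algorithms}\label{sec:rand}

\subsection{Space tetrachotomy}

A randomized algorithm draws its initial memory state and its transitions at
random. On each stream, its answer must be correct with probability at least
$2/3$. We define $\Fr_L(n)$ like $\F_L(n)$, so $\Fr_L\le\F_L$. Together with
Proposition~\ref{prop:upper} and Theorem~\ref{thm:tech}(1,2), the following
statements give Theorem~\ref{thm:rand} by the same reasoning as before.

\begin{theorem}\label{thm:rtech}
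Let $\B$ be an rDFA for $L$.
\begin{enumerate}
\item[(1)] If $L\in\langle\ST,\SF,\Len\rangle$, then $\Fr_L(n)=O(\log\log n)$.
\item[(2)] If $\B$ has no switch $(p,q)$ with $q$ recurrent, then
  $L\in\langle\ST,\SF,\Len\rangle$.
\item[(3)] If $\B$ has a switch, then $\Fr_L(n)=\Omega^\infty(\log\log n)$.
\item[(4)] If $\B$ has a switch $(p,q)$ with $q$ recurrent, then
  $\Fr_L(n)=\Omega^\infty(\log n)$.
\item[(5)] If $\B$ has a reversible switch, then $\Fr_L(n)=\Omega^\infty(n)$.
\end{enumerate}
\end{theorem}

\subsection{Suffix-free languages}

To run a streaming algorithm \emph{with restart probability $\rho$} means to
run it on the padded stream $\Box^nx$, and after each symbol to return it to
its initial memory state with probability $\rho$, independently. (Reading
$\Box^n$ defines the initial distribution.) In effect the algorithm has then
read a random suffix $s$ of $\Box^nx$, where
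\begin{equation}\label{eq:restart}
\Pr[\,|s|\ge j\,]=(1-\rho)^j\qquad\text{for }0\le j\le n+|x|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rtech}(1)]
A majority vote among constantly many copies reduces the error to any positive
constant. By the union bound, the languages with $\Fr_L(n)=O(\log\log n)$ are
thus closed under Boolean operations. By Proposition~\ref{prop:upper} we may
assume that $L\in\SF$.

Let $n\ge1$. Choose $\pi$ uniformly among the first $6\lceil\log(6n)\rceil$
primes. By Chebyshev's estimate the $i$-th prime is $O(i\log i)$, so $\pi$ has
$O(\log\log n)$ bits. Keeping $\pi$ fixed, maintain the counters
\eqref{eq:counter} for $\B$ modulo $\pi$, with $\infty$ as a separate value,
and with restart probability $1/(3n)$. Accept if $\ell=\ell_s(q_0)$ is finite
and $\ell\equiv n\pmod\pi$.

Suppose that the window is in $L$. With probability at least $2/3$ we have
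$|s|\ge n$, and then $\ell=n$ because $L$ is suffix-free. Now suppose that the
window is not in $L$, so that $\ell\ne n$. The event $|s|\ge6n$ has probability
at most $\exp(-2)<1/6$. If $|s|<6n$ and $\ell$ is finite, then
$0<|\ell-n|<6n$, so $\ell-n$ has at most $\log(6n)$ prime divisors. As $\pi$ is
independent of $s$, it is one of them with probability at most $1/6$. The total
error is at most $1/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rtech}(2)]
If $q$ is not recurrent, then $L_q=\{s:s\cdot q_0=q\}$ is suffix-free. Let $T$
be the union of these $L_q$. Both $T$ and $L\cap T$ are finite unions of
languages in $\SF$. Take the partition from the proof of
Theorem~\ref{thm:tech}(1). By hypothesis, $f(w\cdot q_0)=f(p_s)$ for all
$w\in\Gamma^*s\setminus T$. Hence $L\setminus T$ is a union of sets
$P\setminus T$, where $P$ is a part.
\end{proof}

\subsection{Lower bounds}

We keep the notation of Section~\ref{sec:lower}. Consider a randomized
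algorithm with $N$ memory states for window size $n=md+|z|$. By
Lemma~\ref{lem:read}, any one chosen bit of $\tr(x)$ can be recovered, with
error at most $1/3$, from the memory state reached on $x\in\Gamma^m$.

\begin{proof}[Proof of Theorem~\ref{thm:rtech}(3)]
We use a rounding argument in the style of Rabin \cite{Rab63}. Two words with
different traces induce distributions on the memory states at
$\ell_1$-distance at least $1/3$. Some memory state therefore has probabilities
that differ by at least $1/(3N)$. So the distributions remain different after
all probabilities are rounded down to multiples of $1/(3N)$. We found $m-k+1$
different traces above, so $m-k+1\le(3N+1)^N\le2^{2N^2}$. Hence
$\log N\ge\frac12\log\log n-O(1)$.
\end{proof}

For the other two bounds we use the standard entropy argument for the index
problem. Let $X_1,\dots,X_r$ be independent uniform bits, and let $M$ be a
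random variable with at most $N$ values. Suppose that each $X_j$ can be guessed
with error at most $1/3$ from $M$, $X_1,\dots,X_{j-1}$ and fresh randomness.
Fano's inequality \cite{CT06} gives
$H(X_j\mid M,X_1,\dots,X_{j-1})\le\eta$, where $\eta<1$ is the binary entropy
of $1/3$. By the chain rule,
\begin{equation}\label{eq:fano}
\log N\ge I(X_1,\dots,X_r;M)\ge(1-\eta)r .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rtech}(4,5)]
For (5), let $m=rh$, and let $M$ be the memory state after $w_r\cdots w_1$,
where $w_j=u$ if $X_j=1$ and $w_j=v$ otherwise. By \eqref{eq:index}, one bit of
the trace determines $X_j$. So \eqref{eq:fano} gives $\log N=\Omega(n)$.

For (4), let $m=k2^r$, and let $a$ be the number with binary digits
$X_1\cdots X_r$, most significant first. Let $M$ be the memory state after
\[
  x=y_q^{k(2^r-1-a)}\;t\;y_p^{ka}\in\Gamma^m .
\]
For $0\le b<2^r$, the bit $\tr(x)_{kb}$ is $f(p)$ if $b\le a$, and $f(q)$
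otherwise. Given $X_1,\dots,X_{j-1}$, let $b$ have the $r$ digits
$X_1\cdots X_{j-1}10\cdots0$. Then $b\le a$ if and only if $X_j=1$. So
\eqref{eq:fano} gives $\log N=\Omega(r)=\Omega(\log n)$.
\end{proof}

\section{Property testing in the sliding window model}\label{sec:test}

Let $\dist(w,L)$ be the least Hamming distance from $w$ to a word of $L$ of the
same length. A tester for window size $n$ with gap $\gamma$ must accept $x$ if
$\last_n(x)\in L$, and reject $x$ if $\dist(\last_n(x),L)>\gamma$. A randomized
tester must do so with probability at least $2/3$. We assume $n\ge1$ and
$L\cap\Sigma^n\ne\emptyset$, since otherwise a constant answer is correct.

We reduce testing to a left ideal, now with a different block length. The
relations on $Q$ form a finite monoid, so for some $e\ge1$ the $e$-th power of
the one-step relation of $\B$ is idempotent. For each state $p$, the set
$\{t\cdot p:t\in\Sigma^{je}\}$ is then the same for all $j\ge1$. Call a word
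$s$ \emph{dead} if $\Sigma^{je}s\cap L=\emptyset$. This condition is the same
for all $j\ge1$, and depends only on $s\cdot q_0$.

Let $R$ be the set of dead words whose length is congruent to $n$ modulo $e$.
It is regular, and only $e$ such languages arise as $n$ varies. Given a stream
$x$, let $\lambda$ be the length of the shortest suffix of $\Box^nx$ in $R$, or
$\infty$ if there is none.

\begin{lemma}\label{lem:dead}
Let $w=\last_n(x)$. If $w\in L$ then $\lambda\ge n$. In every case,
$\dist(w,L)\le e+\max(n-\lambda,0)$.
\end{lemma}

\begin{proof}
If $w\in L$, then no proper suffix of $w$ with length congruent to $n$ is dead,
so $\lambda\ge n$. For the second claim, put $\mu=\min(\lambda,n)$, so that
$\mu\equiv n\pmod e$. If $\mu<e$, the claimed bound exceeds $n$ and there is
nothing to prove. Otherwise the suffix of $w$ of length $\mu-e$ is not dead.
We can then rewrite the other $e+n-\mu$ symbols of $w$, a positive multiple of
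$e$, to obtain a word in $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
(i) Accept if $\lambda\ge n$, that is, if $\last_{n-1}(x)\notin\Sigma^*R$. The
gap is $e$ by Lemma~\ref{lem:dead}. The space is $O(\log n)$ by
Proposition~\ref{prop:upper} and Lemma~\ref{lem:basic}(i).

(ii) If $\epsilon\ge1$, always accept. If $n<2e/\epsilon$, store the window.
Otherwise Lemma~\ref{lem:dead} shows that $\dist(w,L)>\epsilon n$ implies
$\lambda<(1-\epsilon/2)n$. Run an ordinary finite automaton for $\Sigma^*R$
with restart probability $\rho$, where $(1-\rho)^n=1/2$. By \eqref{eq:restart}
it is in a final state with probability $2^{-\lambda/n}$. This is at most $1/2$
if $w\in L$, and at least $2^{\epsilon/2-1}\ge1/2+\epsilon/6$ if
$\dist(w,L)>\epsilon n$.

Run $\lceil108/\epsilon^2\rceil$ independent copies, and reject if the fraction
of copies in a final state exceeds $1/2+\epsilon/12$. By Chebyshev's inequality
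the error is at most $1/3$. It suffices to store how many copies are in each
state, which takes $O(\log(2/\epsilon))=O(1/\epsilon)$ bits.
\end{proof}

\section{Conclusion}

The sliding window complexity of a regular language is governed by the switches
of any right-to-left automaton for it: whether there is one, whether there is
one ending in a recurrent state, and whether there is a reversible one. We have
not revisited the further results of \cite{GHLMS25} on one-sided error and on
lower bounds for testers. Also, our constants depend on $|Q|!$. This is
harmless for a fixed language, but when the size of the automaton matters, the
path summaries of \cite{GHLMS25} give a better bound of $O(|Q|^2\log n)$.

\end{document}
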